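\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\begin{document}

\title{\bf\Large The Ramsey numbers of paths versus large wheels:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $P_n$ for the path of order $n$ and $W_m$ for the wheel of order
$m+1$. Li and Ning completed the determination of the Ramsey numbers
$R(P_n,W_m)$ by settling the range $m\geq 2n+1$. We give a short proof
of their formula, whose only external ingredient is the
Bondy--Chv\'atal closure lemma. The proof treats all $n\geq 2$ at once
and works for $m\geq 2n-2$, a bound that cannot be lowered.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and undefined terms
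can be found in \cite{Bondy_Murty}.

For a graph $G$, the symbols $\nu(G)$, $\delta(G)$ and $\overline{G}$
stand for its order, its minimum degree and its complement. We write
$P_n$ for the path of order $n$ and $C_m$ for the cycle of order $m$.
The \emph{wheel} $W_m$ consists of a $C_m$ and one more vertex, the
\emph{hub}, adjacent to all vertices of the cycle. Given graphs $G_1$
and $G_2$, the \emph{Ramsey number} $R(G_1,G_2)$ is the smallest order
that forces a graph to contain $G_1$ or to have $G_2$ in its
complement.

The path--path Ramsey numbers were found by Gerencs\'er and
Gy\'arf\'as \cite{Gerencser_Gyarfas} in 1967. The path--cycle numbers
of Faudree et al.\ \cite{Faudree} and the path--star numbers of
Parsons \cite{Parsons} followed in 1974. For paths versus wheels,
partial results are due to Baskoro and Surahmat
\cite{Baskoro_Surahmat} and to Salman and Broersma
\cite{Salman_Broersma}, and the next two theorems cover $m\leq 2n$.

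\begin{theorem}[Chen et al.\ \cite{Chen_Zhang_Zhang}]
For $3\leq m\leq n+1$, the number $R(P_n,W_m)$ equals $3n-2$ if $m$ is
odd, and $2n-1$ if $m$ is even.
\end{theorem}

\begin{theorem}[Zhang \cite{Zhang}]
For $n+2\leq m\leq 2n$, the number $R(P_n,W_m)$ equals $3n-2$ if $m$
is odd, and $m+n-2$ if $m$ is even.
\end{theorem}

The remaining values were obtained by Li and Ning. To state their
result, put
$$\alpha=\frac{m-1}{n-1},\qquad \beta=\lceil\alpha\rceil,\qquad
\gamma=\frac{\beta^2}{\beta+1},$$
and
$$t(n,m)=\left\{\begin{array}{ll}
(n-1)\beta+1, & \alpha\leq\gamma;\\
\lfloor(m-1)/\beta\rfloor+m, & \alpha>\gamma.
\end{array}\right.$$

\begin{theorem}[Li and Ning \cite{Li_Ning}]\label{thm:LN}
For $n\geq 2$ and $m\geq 2n+1$, we have $R(P_n,W_m)=t(n,m)$.
\end{theorem}

The proof in \cite{Li_Ning}, the only one we know of, is a long case
analysis of the connectivity, the end-blocks and a longest cycle of a
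counterexample. It uses the path--path and path--cycle Ramsey numbers
and theorems of Dirac, Erd\H{o}s--Gallai, Fan and Zhang, and it treats
several small values of $n$ separately. In this paper we give a short
proof that assumes none of these results and covers a slightly larger
range.

\begin{theorem}\label{thm:main}
For $n\geq 2$ and $m\geq\max\{3,2n-2\}$, we have $R(P_n,W_m)=t(n,m)$.
\end{theorem}

The closest earlier argument is Li and Ning's short proof that
$R(P_n,K_{1,m})=t(n,m)$ \cite{Li_Ning_quasar}. We keep its outline:
the lower bound from disjoint cliques, the inequality $t(n,m)\geq
m+\lfloor n/2\rfloor$, and the two cases according to whether some
component has at least $n$ vertices. Two steps take us from stars to
wheels. First, in a graph without $P_n$, a set of $m$ vertices spans a
cycle of the complement as soon as each of them has $\lfloor
n/2\rfloor$ non-neighbors in the set. Second, the vertices that might
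violate this condition lie on a common path. We take as the hub an end
of a longest path through them. Then these vertices, the hub and the
neighbors of the hub number at most $\lfloor n/2\rfloor$ altogether,
so they can all be left out of the cycle.

\section{Preliminaries}

We first state the one result that we quote and fix some notation.
Then we prove three lemmas.

The following closure lemma goes back to an argument of Ore \cite{Ore}.

\begin{theorem}[Bondy and Chv\'atal \cite{Bondy_Chvatal}]\label{thm:BC}
Let $x,y$ be distinct nonadjacent vertices of a graph $G$ with
$d(x)+d(y)\geq\nu(G)$. If $G+xy$ is Hamiltonian, then so is $G$.
\end{theorem}

For a vertex $v$, let $N[v]=N(v)\cup\{v\}$. A \emph{non-neighbor} of
$v$ is a vertex outside $N[v]$. Throughout Sections 2 and 3 we assume
that $n\geq 2$ and $m\geq\max\{3,2n-2\}$, and we set
$$k=\left\lfloor\frac{n}{2}\right\rfloor,\qquad
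q=\left\lfloor\frac{m-1}{\beta}\right\rfloor.$$

\begin{lemma}\label{lem:t}
We have $t(n,m)=\max\{(n-1)\beta+1,\,m+q\}\geq m+k$.
\end{lemma}

\begin{proof}
The inequality $\alpha\leq\gamma$ can be rewritten as
$m+(m-1)/\beta\leq(n-1)\beta+1$. Since the right side is an integer,
the definition of $t(n,m)$ always selects the larger of its two
values. Next, $m>n$ gives $\beta\geq 2$, and $\alpha>\beta-1$ gives
$$m-1\geq(\beta-1)(n-1)+1=\frac{\beta n}{2}+\frac{(\beta-2)(n-2)}{2}
\geq\beta k.$$
Hence $q\geq k$.
\end{proof}

For $X=\emptyset$, the next lemma is the classical bound on long paths
in connected graphs that follows from Dirac \cite{Dirac}. We adapt its
usual proof by crossing chords, adding a rotation in the manner of
P\'osa \cite{Posa}.

\begin{lemma}\label{lem:path}
Let $H$ be a connected graph of order at least $n$ with no $P_n$, and
let $X$ be a possibly empty independent set of $H$. Suppose that
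\begin{itemize}
\item[(1)] every vertex of $X$ has degree at least $n-1$; and
\item[(2)] some path of $H$ contains $X$.
\end{itemize}
Then $|N[v]\cup X|\leq k$ for some vertex $v\in V(H)\setminus X$.
\end{lemma}

\begin{proof}
Let $P=v_1v_2\cdots v_p$ be longest among the paths containing $X$.
Then $p\leq n-1$. By the choice of $P$ and by (1),
\begin{itemize}
\item[$(*)$] an end of any path with vertex set $V(P)$ has all its
neighbors on $P$, and therefore is not in $X$.
\end{itemize}
Consider the following subsets of $\{1,\ldots,p-1\}$:
$$I=\{i: v_{i+1}\in N(v_1)\cup X\},\qquad
J=\{i: v_i\in N(v_p)\cup X\}.$$
By $(*)$, we have $v_1,v_p\notin X$, $|I|=|N(v_1)\cup X|$ and
$|J|=|N(v_p)\cup X|$.

Suppose that $i\in I\cap J$. If $v_i\in X$, then $v_{i+1}\notin X$, so
$v_1v_{i+1}$ is an edge, and the path $v_i\cdots v_1v_{i+1}\cdots v_p$
violates $(*)$. Thus $v_i\notin X$, and by symmetry $v_{i+1}\notin X$.
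Now $v_1v_{i+1}$ and $v_iv_p$ are both edges, and $v_1\cdots
v_iv_p\cdots v_{i+1}v_1$ is a cycle (an edge if $p=2$) with vertex set
$V(P)$. So $(*)$ applies to every vertex of $P$, and no edge leaves
$V(P)$. This is impossible, as $H$ is connected and $p<\nu(H)$.

Hence $|I|+|J|\leq p-1\leq n-2$. One of $I,J$ therefore has at most
$k-1$ elements, and we take $v=v_1$ or $v=v_p$ accordingly.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $F$ be a graph of order $m$ with no $P_n$. If
$\delta(\overline{F})\geq k$, then $\overline{F}$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $F$ be a counterexample with the fewest edges. It has an edge,
since $K_m$ is Hamiltonian. Deleting any edge $xy$ of $F$ preserves
the hypotheses, so $\overline{F}+xy$ is Hamiltonian. By Theorem
\ref{thm:BC}, $d_{\overline{F}}(x)+d_{\overline{F}}(y)\leq m-1$, that
is,
$$d_F(x)+d_F(y)\geq m-1\geq 2n-3\quad\mbox{for every }xy\in E(F).$$
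In particular, $F$ has a vertex of degree at least $n-1$, and so a
component of order at least $n$. By Lemma \ref{lem:path} with
$X=\emptyset$, this component has a vertex $x$ with $d_F(x)\leq k-1$.
Let $y$ be a neighbor of $x$ in $F$. Then
$d_{\overline{F}}(y)=m-1-d_F(y)\leq d_F(x)\leq k-1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Write $t=t(n,m)$. For the lower bound we use two disjoint unions of
cliques. The first is $\beta K_{n-1}$, in which each vertex has
$(\beta-1)(n-1)<m$ non-neighbors. For the second, divide $m-1$
vertices as evenly as possible into $\beta$ cliques, and add a
disjoint $K_q$. All these cliques have order between $q$ and
$\lceil(m-1)/\beta\rceil\leq n-1$. There are $m+q-1$ vertices in
total, so each has at most $m-1$ non-neighbors. Thus neither graph
contains a $P_n$, and neither complement contains a $K_{1,m}$, let
alone a $W_m$. By Lemma \ref{lem:t}, one of the two graphs has order
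$t-1$, so $R(P_n,W_m)\geq t$.

For the upper bound, let $G$ be a graph of order $t$ with no $P_n$. We
find a $W_m$ in $\overline{G}$.

\begin{case}
All components of $G$ have at most $n-1$ vertices.
\end{case}

Since $t>(n-1)\beta$, there are at least $\beta+1$ components. Let $H$
be a smallest one. If at most $m-1$ vertices lay outside $H$, then
$\beta\nu(H)\leq m-1$, so $\nu(H)\leq q$ and $t\leq m+q-1$, contrary
to Lemma \ref{lem:t}. Hence we can choose $m$ vertices outside $H$.
The subgraph $F$ that they induce satisfies $\delta(\overline{F})\geq
m-(n-1)\geq n-1\geq k$. By Lemma \ref{lem:cycle}, $\overline{F}$
contains a $C_m$, and any vertex of $H$ serves as the hub.

\begin{case}
Some component of $G$ has at least $n$ vertices.
\end{case}

By Lemma \ref{lem:t}, $t\geq m+k$. After deleting vertices outside a
fixed connected subgraph of order $n$, we may assume that
$\nu(G)=m+k$.

Choose a longest sequence $x_1,\ldots,x_r$ of distinct vertices, with
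$0\leq r\leq k$, such that
\begin{equation}\label{eq:seq}
\mbox{each $x_i$ has at most $2k-i$ non-neighbors outside
$\{x_1,\ldots,x_r\}$.}
\end{equation}
The empty sequence is allowed. Put $X=\{x_1,\ldots,x_r\}$ and
$Y=V(G)\setminus X$, so that $|Y|\geq m$.

\begin{claim}\label{cl:hub}
There is a vertex $v\in Y$ with $|N[v]\cup X|\leq k$.
\end{claim}

\begin{proof}
If $r=0$, apply Lemma \ref{lem:path} to a component of order at least
$n$. So let $r\geq 1$. By \eqref{eq:seq}, each $x_i$ has at least
$m-2k+1\geq n-1$ neighbors in $Y$. Moreover, since $m\geq 4k-2$, for
$1\leq i<r$ the number of common neighbors of $x_i$ and $x_{i+1}$ in
$Y$ is at least
$$m-(2k-i)-(2k-i-1)\geq 2i-1\geq i.$$
For $i=1,\ldots,r-1$ in turn, we can therefore pick such a common
neighbor $y_i$ different from $y_1,\ldots,y_{i-1}$. This gives a path
$x_1y_1x_2\cdots y_{r-1}x_r$.

Let $H$ be the component of $G-E(G[X])$ containing this path. In $H$
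the set $X$ is independent and its vertices have degree at least
$n-1$; in particular, $\nu(H)\geq n$. Lemma \ref{lem:path} gives a
vertex $v\notin X$ with $|N_H[v]\cup X|\leq k$. No edge at $v$ was
deleted, so $N_H[v]=N_G[v]$.
\end{proof}

\begin{claim}\label{cl:deg}
Every vertex of $Y$ has at least $2k-r$ non-neighbors in $Y$.
\end{claim}

\begin{proof}
Claim \ref{cl:hub} shows that $r+1\leq k$. If some $y\in Y$ had at
most $2k-(r+1)$ non-neighbors in $Y$, then $x_1,\ldots,x_r,y$ would be
a longer sequence satisfying \eqref{eq:seq}.
\end{proof}

Take $v$ as in Claim \ref{cl:hub}, extend $N[v]\cup X$ to a set $S$ of
exactly $k$ vertices, and let $F=G-S$. Then $\nu(F)=m$ and $|S\cap
Y|=k-r$. By Claim \ref{cl:deg},
$$\delta(\overline{F})\geq(2k-r)-(k-r)=k.$$
By Lemma \ref{lem:cycle}, $\overline{F}$ contains a $C_m$. Since
$N[v]\subseteq S$, this cycle and the hub $v$ form a $W_m$ in
$\overline{G}$.

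This proves Theorem \ref{thm:main}, and with it Theorem
\ref{thm:LN}.\hfill$\Box$

\section{Remarks}

For every $n\geq 3$, the formula of Theorem \ref{thm:main} fails at
$m=2n-3$. Indeed, $W_{2n-3}$ has chromatic number 4, so the complement
of $3K_{n-1}$ does not contain it. Hence $R(P_n,W_{2n-3})\geq 3n-2$,
whereas $t(n,m)\leq m+n-1=3n-4$.

Case 2 used the value of $t$ only through the inequality $t\geq m+k$,
so it also proves the following.

\begin{corollary}
Let $n\geq 2$ and $m\geq\max\{3,2n-2\}$, and let $G$ be a graph with no
$P_n$ that has a component of order at least $n$. If $\nu(G)\geq
m+\lfloor n/2\rfloor$, then $\overline{G}$ contains a $W_m$.
\end{corollary}

For $n\geq 4$ the bound on $\nu(G)$ is sharp: the join $K_{\lfloor
n/2\rfloor-1}\vee\overline{K_m}$ is connected and has no $P_n$, and
its complement has maximum degree $m-1$.

Finally, our lower bound excludes even $K_{1,m}$. So, in the range of
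Theorem \ref{thm:main}, $R(P_n,L)=t(n,m)$ for every graph $L$ with
$K_{1,m}\subseteq L\subseteq W_m$. For $m\geq 2n$ this is due to Li
and Ning \cite{Li_Ning,Li_Ning_quasar}.

\end{document}
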